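\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title{The Exact Stability Rate of the Generalized\\ Voronoi Covariance Measure}
\author{Claude}
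\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuel, Lachaud, M\'erigot and Thibert showed that replacing the distance to a compact set by an $\eps$-close distance-like function changes the Voronoi covariance measure of a Lipschitz probe by $O(\eps^{1/2})$. We determine the worst-case error between two distance-like functions for every bounded probe and every noise level below the offset radius, up to constants depending only on the dimension. It is given by the quality of approximation of the probe by differences of convex functions. In particular, the error for a compactly supported probe is $O(\eps)$ if and only if the probe is a difference of convex functions, as the hat function is. For probes of class $C^\alpha$ with $0<\alpha\le 2$, the optimal rate is $\eps^{\alpha/2}$. For point clouds with outliers near a smooth surface, the exponent of the Wasserstein distance improves from $1/4$ to $1/3$ for Lipschitz probes, and to $2/3$ for differences of convex functions.
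\end{abstract}

\section{Introduction}

The Voronoi covariance measure (VCM) of M\'erigot, Ovsjanikov and Guibas \cite{vcm} is used to estimate normals, curvature directions and sharp features from a point cloud. One integrates this tensor-valued measure against a \emph{probe} $\chi$, usually concentrated near a point of interest, and diagonalizes the resulting matrix. Cuel, Lachaud, M\'erigot and Thibert \cite{clmt} extended the construction to all distance-like functions $\delta$, including the distance to a measure \cite{dtm} and the witnessed $k$-distance \cite{witnessed}, which tolerate outliers. The user is free to choose the probe. We study how the sensitivity to noise depends on this choice.

\paragraph{Square-root stability}
The main theorem of \cite{clmt} compares the $\delta$-VCM with the VCM of a compact set $K$. For a bounded Lipschitz probe, it gives
\begin{equation}\label{eq:old}
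\|\V_{\delta,R}(\chi)-\V_{d_K,R}(\chi)\|_\op\le C(d,R,\diam K)\,\bigl(\|\chi\|_\infty+\Lip\chi\bigr)\,\|\delta-d_K\|_\infty^{1/2}.
\end{equation}
The exponent $1/2$ comes from the $L^1$-stability of gradients of convex functions, proved by Chazal, Cohen-Steiner and M\'erigot \cite{boundary}. It also appears in the stability theorems for the classical VCM \cite{vcm}, for the Voronoi tensor measures of Hug, Kiderlen and Svane \cite{hks}, and for support measures of convex bodies, where Hug and Schneider \cite{hs} showed that it is optimal in the bounded-Lipschitz metric. To our knowledge, \eqref{eq:old} has remained the best general bound for the $\delta$-VCM. These proofs bound the difference of two integrands pointwise, and so they cannot detect cancellations in the integral.

\paragraph{Differences of convex functions}
A function is called \emph{d.c.} if it is the difference of two convex functions \cite{hartman,vz}. Among compactly supported functions, this class contains those with Lipschitz gradient, but also many with creases, such as the hat function. We show that it is the class which governs the cancellations.

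\paragraph{Contributions}
\begin{itemize}
\item We compute the modulus of continuity of $\delta\mapsto\V_{\delta,R}(\chi)$ for each bounded Borel probe, up to dimensional constants (Theorem~\ref{thm:main}). Neither of the two functions compared has to be the distance to a set.
\item We deduce that a compactly supported probe has a linear rate if and only if it is d.c.\ (Corollary~\ref{cor:dc}).
\item In the setting of \eqref{eq:old}, we obtain the rate $\eps^{\alpha/2}$ for probes of smoothness $\alpha\in(0,2]$ (Corollary~\ref{cor:holder}). Each of these exponents is optimal, already for Hausdorff noise on a segment (Proposition~\ref{prop:sharp}).
\item We improve the rates of \cite{clmt} for the $k$-distance and the witnessed $k$-distance near a smooth surface (Proposition~\ref{prop:dtm}). The algorithm of \cite{clmt} needs no change.
\end{itemize}

\paragraph{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\op$ for the operator norm, $\bB(x,r)$ for a closed ball, and $\|f\|_{\infty,E}=\sup_E|f|$. The least number of balls of radius $R$ that cover $K$ is $\mathcal N(K,R)$. In Section~\ref{sec:vcm}, the letters $C,c$ denote positive constants which depend only on $d$ and may change from line to line.

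\section{$\delta$-Voronoi Covariance Measure}\label{sec:vcm}

We recall the $\delta$-VCM, then state the main theorem and its consequences. The upper bound rests on an integration by parts (\S\ref{sec:linear}). The lower bound rests on a fixed point which produces a d.c.\ approximation of the probe (\S\ref{sec:approx}).

\subsection{Definitions}

\begin{definition}[$\delta$-VCM \cite{dtm,clmt}]
A function $\delta:\R^d\to\R^+$ is \emph{distance-like} if it tends to infinity at infinity and $\delta^2-|\cdot|^2$ is concave. Almost everywhere, put $\n_\delta=\frac12\nabla\delta^2$ and $\p_\delta(x)=x-\n_\delta(x)$. A \emph{probe} is a bounded Borel function $\chi:\R^d\to\R$. For $R>0$,
\[
\V_{\delta,R}(\chi)=\int_{\{\delta\le R\}}\n_\delta(x)\otimes\n_\delta(x)\,\chi(\p_\delta(x))\dd x .
\]
\end{definition}

The distance $d_K$ to a compact set is distance-like. So is every \emph{power distance}
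\[
\delta(x)=\min_{y\in Z}\bigl(|x-y|^2+b_y\bigr)^{1/2},
\]
where $Z$ is a finite set of \emph{sites} with weights $b_y\ge0$. In this case $\p_\delta(x)$ is the minimizing site. Squares of distance-like functions are stable under finite minima, convex combinations, addition of nonnegative constants and mollification.

Where $\delta^2$ is differentiable, concavity gives $\delta^2(x+v)\le\delta^2(x)+2\n_\delta(x)\cdot v+|v|^2$. The choice $v=-\n_\delta(x)$ yields
\begin{equation}\label{eq:basic}
|\n_\delta(x)|\le\delta(x),\qquad \delta(\p_\delta(x))\le\delta(x),
\end{equation}
and it follows that $\delta$ is $1$-Lipschitz. By \eqref{eq:basic}, if $\chi$ vanishes outside a ball of radius $R$, then
\begin{equation}\label{eq:crude}
\|\V_{\delta,R}(\chi)\|_\op\le CR^{d+2}\|\chi\|_\infty .
\end{equation}

We measure the regularity of a probe on the balls of a fixed grid. Set
\[
\rho=R/6,\qquad \Lambda=(\rho/\sqrt d)\,\mathbb Z^d,\qquad B_z=\bB(z,\rho)\quad(z\in\Lambda).
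\]

\begin{definition}[D.c.\ modulus]
For a probe $\chi$, a point $z\in\Lambda$ and $\eps>0$, let
\[
\kappa_z(\chi,\eps)=\frac{\eps}{R}\|\chi\|_{\infty,B_z}
+\inf_{g,h}\Bigl\{\|\chi-(g-h)\|_{\infty,B_z}+\eps\,(\Lip g+\Lip h)\Bigr\},
\]
where $g$ and $h$ range over the convex Lipschitz functions on $B_z$.
\end{definition}

The infimum is a $K$-functional in the sense of Peetre (see \cite{dl}). A convex Lipschitz function $g$ on $B_z$ extends to a convex function on $\R^d$ with the same Lipschitz constant, by the formula $\inf_{y\in B_z}(g(y)+\Lip(g)\,|\cdot-y|)$. We use this extension without further mention.

\subsection{Stability of the $\delta$-VCM}

The worst-case error for the probe $\chi$ at noise level $\eps$ is
\[
M_R(\chi,\eps)=\sup\bigl\{\|\V_{\delta,R}(\chi)-\V_{\delta',R}(\chi)\|_\op\ :\ \delta,\delta'\text{ distance-like},\ \|\delta-\delta'\|_\infty\le\eps\bigr\}.
\]
For $\eps\le R$, the condition $\|\delta-\delta'\|_\infty\le\eps$ implies
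\begin{equation}\label{eq:H}
|\delta^2-\delta'^2|\le 3R\eps\quad\text{on the set}\quad E=\{\min(\delta,\delta')\le R\}.
\end{equation}
The upper bound needs only this weaker condition, a fact that we use in Section~\ref{sec:dtm}.

\begin{theorem}\label{thm:main}
Let $\chi$ be a probe and $0<\eps\le R$.
\begin{itemize}
\item[(i)] If two distance-like functions $\delta,\delta'$ satisfy \eqref{eq:H}, then
\[
\|\V_{\delta,R}(\chi)-\V_{\delta',R}(\chi)\|_\op\le CR^{d+2}\sum_{z\in\Lambda,\ B_z\cap E\ne\emptyset}\kappa_z(\chi,\eps).
\]
\item[(ii)] For every finite set $\Lambda_0\subset\Lambda$, there are power distances $\delta,\delta'$ with $\|\delta-\delta'\|_\infty\le\eps$ and
\[
\|\V_{\delta,R}(\chi)-\V_{\delta',R}(\chi)\|_\op\ge cR^{d+2}\sum_{z\in\Lambda_0}\kappa_z(\chi,\eps).
\]
\end{itemize}
Consequently, with constants depending only on $d$,
\begin{equation}\label{eq:two}
cR^{d+2}\sum_{z\in\Lambda}\kappa_z(\chi,\eps)\ \le\ M_R(\chi,\eps)\ \le\ CR^{d+2}\sum_{z\in\Lambda}\kappa_z(\chi,\eps).
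\end{equation}
\end{theorem}

If $\chi$ is supported in a ball of radius $R$, these sums have at most $C$ nonzero terms. The bound is then independent of the size of the shape.

\begin{corollary}\label{cor:dc}
Let $\chi$ be a compactly supported probe. Then $M_R(\chi,\eps)=O(\eps)$ as $\eps\to0$ if and only if $\chi$ is the difference of two convex functions on $\R^d$.
\end{corollary}

\begin{example}[Hat function]
Let $\chi(y)=\max(0,1-|y-q|/r)$ with $r\le R$. Then $\chi=\max(1,h)-h$, where $h(y)=|y-q|/r$. Hence $M_R(\chi,\eps)\le CR^{d+2}\eps/r$ for $\eps\le R$. For fixed $R$ and $K$, the bound \eqref{eq:old} is of order $\sqrt\eps/r$.
\end{example}

The d.c.\ modulus is controlled by the second modulus of smoothness. Put
\[
\omega_2(\chi,r)=\sup_{y\in\R^d,\ |v|\le r}|\chi(y+v)+\chi(y-v)-2\chi(y)|,\qquad
[\chi]_\alpha=\sup_{r>0}\frac{\omega_2(\chi,r)}{r^{\alpha}} .
\]
The seminorm $[\chi]_\alpha$ is finite if $0<\alpha\le1$ and $\chi$ is $\alpha$-H\"older, or if $1<\alpha\le2$ and $\nabla\chi$ is $(\alpha-1)$-H\"older.

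\begin{corollary}\label{cor:holder}
Let $K$ be compact, $\delta$ distance-like and $0<\eps\le R$. Suppose that $\|\delta-d_K\|_\infty\le\eps$, or only that \eqref{eq:H} holds with $\delta'=d_K$. Then, for every probe $\chi$,
\[
\|\V_{\delta,R}(\chi)-\V_{d_K,R}(\chi)\|_\op\le C\,\mathcal N(K,R)\,R^{d+2}\Bigl(\omega_2\bigl(\chi,\sqrt{R\eps}\bigr)+\frac\eps R\|\chi\|_\infty\Bigr).
\]
In particular, the error is $O(\eps^{\alpha/2})$ when $0<\alpha\le2$ and $[\chi]_\alpha<\infty$.
\end{corollary}

Since $[\chi]_1\le2\Lip\chi$, the case $\alpha=1$ contains \eqref{eq:old} for noise levels up to $R$. None of the exponents can be increased, even if $\delta$ is also the distance to a set.

\begin{proposition}\label{prop:sharp}
Let $K$ be a unit segment in $\R^d$, $d\ge2$, and let $0<\alpha\le2$ and $0<\eps\le1/2$. There are a compact set $K'$ with $\|d_K-d_{K'}\|_\infty\le\eps$ and a probe $\chi\ge0$ with $\|\chi\|_\infty+[\chi]_\alpha\le C$ such that
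\[
\|\V_{d_K,1}(\chi)-\V_{d_{K'},1}(\chi)\|_\op\ge c\,\eps^{\alpha/2}.
\]
When $\alpha=1$, one also has $\Lip\chi\le\pi$.
\end{proposition}

\begin{remark}
The extremal pairs in Theorem~\ref{thm:main}(ii) are weighted point clouds. If one of the two functions is required to be the distance to a set, we prove optimality of the exponent for each smoothness class, but do not claim it for each individual probe.
\end{remark}

Replacing $\delta(x)$, $\chi(y)$ and $\eps$ by $\delta(Rx)/R$, $\chi(Ry)$ and $\eps/R$ reduces all these statements to the case $R=1$. \emph{For the rest of this section, $R=1$ and $\rho=1/6$, and we write $\V_\delta$ for $\V_{\delta,1}$.}

\subsection{Linear stability for d.c.\ probes}\label{sec:linear}

We use control functions, as in \cite{vz}. Call $f:\R^d\to\R$ \emph{$L$-controlled} if $\|f\|_\infty\le L$, $\Lip f\le L$, and there is an $L$-Lipschitz function $G$ such that $G+f$ and $G-f$ are both convex.

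The next proof moves a derivative from the perturbation onto Hessians, whose mass is bounded by convexity. This device is classical; see \cite{dm} for its use in the stability of gradients. Here we apply it to the Hessian of the probe as well.

\begin{lemma}\label{lem:linear}
Let $f$ be $L$-controlled and vanish outside $B_z$. If $\delta$ and $\delta'$ are distance-like, then
\[
\|\V_\delta(f)-\V_{\delta'}(f)\|_\op\le CL\,\|\delta^2-\delta'^2\|_\infty .
\]
\end{lemma}

\begin{proof}
We may take $z=0$. Fix a unit vector $e$ and a smooth nonincreasing function $\beta$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $s\in[0,1]$, put
\[
v=\tfrac12(\delta'^2-\delta^2),\qquad u=\tfrac12\delta^2+sv,\qquad \n=\nabla u,\qquad \p=x-\n,
\]
and
\[
J(s)=\int_{\R^d}\beta(u)\,(e\cdot\n)^2f(\p)\dd x .
\]
It suffices to prove $|J(1)-J(0)|\le CL\|v\|_\infty$ with $C$ independent of $\beta$ and $e$. Indeed, we can then let $\beta$ decrease to the indicator of $(-\infty,1/2]$ and take the supremum over $e$.

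By mollification and dominated convergence, we may assume that $\delta^2$, $\delta'^2$, $f$ and $G$ are smooth, with $f$ supported in $\bB(0,1)$. The function $\sqrt{2u}$ is distance-like. So $u\le1$ and $|\p|\le1$ together imply $|\n|\le\sqrt2$ and $|x|\le1+\sqrt2$. The integrand of $J$ is therefore supported in the interior of $U=\bB(0,3)$. The same holds for $\beta(u)X$, where
\[
X=2(e\cdot\n)f(\p)\,e-(e\cdot\n)^2\,\nabla f(\p).
\]
Differentiating in $s$ and integrating by parts, we obtain
\begin{align}
J'(s)&=\int_U \beta'(u)\,v\,(e\cdot\n)^2f(\p)+\beta(u)\,X\cdot\nabla v\notag\\
&=\int_U v\,\Bigl[\beta'(u)\bigl((e\cdot\n)^2f(\p)-X\cdot\n\bigr)-\beta(u)\dv X\Bigr].\label{eq:J}
\end{align}
The matrix $H=D\p=I-D^2u$ is positive semidefinite, and
\[
\dv X=2f(\p)\,e\cdot(I-H)e+2(e\cdot\n)\,e\cdot(2H-I)\nabla f(\p)-(e\cdot\n)^2\tr\bigl(D^2f(\p)H\bigr).
\]
Since $D^2G\pm D^2f\ge0$, we have $|\tr(D^2f(\p)H)|\le\tr(D^2G(\p)H)$. Hence, on $\{u\le1\}$,
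\begin{equation}\label{eq:pointwise}
\begin{aligned}
|(e\cdot\n)^2f(\p)-X\cdot\n|&\le CL|\n|^2,\\
|\dv X|&\le CL(1+\tr H)+2\tr\bigl(D^2G(\p)H\bigr).
\end{aligned}
\end{equation}

If $\{u\le1\}$ does not meet $U$, then $J'(s)=0$. Otherwise $|\n|\le\sqrt{2u}\le8$ on $U$, because $\sqrt{2u}$ is $1$-Lipschitz. Let $\nu$ be the outer normal of $U$. The three integrands on the left below are nonnegative, and the divergence theorem gives
\begin{align*}
\int_U\tr H&=\int_{\partial U}\p\cdot\nu\le C,\\
\int_U\tr\bigl(D^2G(\p)H\bigr)&=\int_{\partial U}\nabla G(\p)\cdot\nu\le CL,\\
\int_U|\beta'(u)|\,|\n|^2&=\int_U\beta(u)\dv\n-\int_{\partial U}\beta(u)\,\n\cdot\nu\le C.
\end{align*}
The last line uses $\beta'\le0$, $0\le\beta\le1$ and $\dv\n\le d$. With \eqref{eq:J} and \eqref{eq:pointwise}, these bounds give $|J'(s)|\le CL\|v\|_\infty$.
\end{proof}

The balls $\bB(z,\rho/2)$, $z\in\Lambda$, cover $\R^d$. We can therefore fix a smooth partition of unity $(\eta_z)_{z\in\Lambda}$, with $\eta_z\ge0$ supported in $B_z$ and with first and second derivatives bounded by $C$. The next lemma is a quantitative case of the fact that products of d.c.\ functions are d.c.\ \cite{hartman}.

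\begin{lemma}\label{lem:cutoff}
Let $g,h$ be convex and Lipschitz, and let $A=\|g-h\|_{\infty,B_z}+\Lip g+\Lip h$. Then $f=\eta_z(g-h)$ is $CA$-controlled.
\end{lemma}

\begin{proof}
The bounds on $\|f\|_\infty$ and $\Lip f$ are clear. As distributions, $D^2f=\eta_z(D^2g-D^2h)+N$, where the matrix-valued function $N$ is bounded by $CA$ and vanishes outside $B_z$. The measures $D^2g$ and $D^2h$ are positive semidefinite, and $0\le\eta_z\le1$. Hence
\[
G(y)=g(y)+h(y)+C'A\sqrt{1+|y-z|^2}
\]
satisfies $D^2G\pm D^2f\ge0$ for a large enough dimensional constant $C'$.
\end{proof}

\subsection{From stability to d.c.\ approximation}\label{sec:approx}

Fix a probe $\chi$ and $0<\eps\le1$. Call a pair of power distances $(\delta,\delta')$ \emph{admissible at $z$} if all their sites lie in $\bB(z,4\rho)$ and $\|\delta-\delta'\|_\infty\le\eps$. Let
\[
\sigma_z=\sup\bigl\{\tr\bigl(\V_\delta(\chi)-\V_{\delta'}(\chi)\bigr)\ :\ (\delta,\delta')\text{ admissible at }z\bigr\}.
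\]
This number is finite by \eqref{eq:crude}. By symmetry, it also bounds the absolute values of these traces. The goal of this subsection is the following local converse.

\begin{proposition}\label{prop:local}
One has $\kappa_z(\chi,\eps)\le C\sigma_z$.
\end{proposition}

By translation we take $z=0$, and write $\sigma=\sigma_0$ and $B=\bB(0,\rho)$. First consider a single site $y\in\bB(0,4\rho)$, with weight $1/4$ for $\delta$ and $1/4+\eps/2$ for $\delta'$. This pair is admissible. The corresponding trace is $\chi(y)$ times the integral of $|x|^2$ over the shell $3/4-\eps/2<|x|^2\le3/4$. Therefore
\begin{equation}\label{eq:sup}
\eps\,\|\chi\|_{\infty,\bB(0,4\rho)}\le C\sigma .
\end{equation}

For a real function $F$ on a nonempty finite set $Z\subset\R^d$, we write
\[
F^*(x)=\max_{y\in Z}\,\bigl(x\cdot y-F(y)\bigr).
\]
For almost every $x$, the maximizer is unique and equals $\nabla F^*(x)$. Our first lemma removes both the factor $\n\otimes\n$ and the moving domain from the VCM.

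\begin{lemma}\label{lem:unweight}
Let $Z\subset\bB(0,4\rho)$ be finite, and let $F,F':Z\to[-\rho^2,\infty)$. Assume that
\begin{itemize}
\item[(a)] $F(y_0)\le\rho^2$ and $F'(y_0)\le\rho^2$ for some $y_0\in Z\cap B$;
\item[(b)] $|F-F'|\le\rho\eps$ on $Z$;
\item[(c)] $F^*=F'^*$ outside $B$.
\end{itemize}
Then
\[
\Bigl|\int_B\bigl(\chi(\nabla F^*)-\chi(\nabla F'^*)\bigr)\dd x\Bigr|\le\frac{2\sigma}{\rho^2}.
\]
\end{lemma}

\begin{proof}
For $|a|\le\rho$, let $\delta_a$ be the power distance with sites $Z$ and weights
\[
b_y=2F(y)+2a\cdot y-|y|^2+27\rho^2\ \ge\ (-2-8-16+27)\rho^2=\rho^2 .
\]
Define $\delta_a'$ from $F'$ in the same way. Expanding the squares gives
\[
\delta_a^2(x+a)=|x+a|^2-2F^*(x)+27\rho^2,\qquad \p_{\delta_a}(x+a)=\nabla F^*(x).
\]
Both $\delta_a$ and $\delta_a'$ are at least $\rho$, and by (b) their squares differ by at most $2\rho\eps$. So the pair is admissible. By (c), the two functions coincide outside $a+B$. For $x\in B$, (a) gives $F^*(x)\ge-2\rho^2$, so that $\delta_a^2(x+a)\le35\rho^2<1$. The same holds for $\delta'_a$. The trace of $\V_{\delta_a}(\chi)-\V_{\delta_a'}(\chi)$ is thus
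\[
T(a)=\int_B\Bigl(|x+a-\nabla F^*|^2\,\chi(\nabla F^*)-|x+a-\nabla F'^*|^2\,\chi(\nabla F'^*)\Bigr)\dd x,
\]
and $|T(a)|\le\sigma$. For $|a|=\rho$, the quantity $T(a)+T(-a)-2T(0)$ equals $2\rho^2$ times the integral in the statement.
\end{proof}

The second lemma constructs a d.c.\ approximation of an arbitrary function on a finite set. Its conclusion \eqref{eq:equi} plays the role of Chebyshev's equioscillation: the error is largest at the sites selected by $g^*$, and zero at those selected by $(g+f)^*$. The use of Brouwer's theorem modulo constants is the standard way to find eigenvectors in nonlinear Perron--Frobenius theory.

\begin{lemma}\label{lem:fixed}
Let $Y\subset B$ be finite and nonempty, and let $f:Y\to\R$. There are convex $\rho$-Lipschitz functions $g,h$ on $\R^d$, with $\min_Yg=0$, and a number $m\ge0$ with the following properties. The function $w=g+f-h$ satisfies $0\le w\le m$ on $Y$. Moreover, for all $\lambda\in[0,1]$,
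\begin{equation}\label{eq:equi}
(g-\lambda w)^*=g^*+\lambda m\quad\text{and}\quad(g+f-\lambda w)^*=(g+f)^*\qquad\text{on }B,
\end{equation}
where the transforms are taken over $Y$.
\end{lemma}

\begin{proof}
For $F:Y\to\R$ and $y\in\R^d$, put
\[
\Pi F(y)=\max_{x\in B}\,\bigl(x\cdot y-F^*(x)\bigr).
\]
The function $\Pi F$ is convex and $\rho$-Lipschitz. The operator $\Pi$ is $1$-Lipschitz in the uniform norm and commutes with the addition of constants. Furthermore,
\begin{equation}\label{eq:Pi}
\Pi F\le F\ \text{ on }Y,\qquad(\Pi F)^*=F^*\ \text{ on }B .
\end{equation}
The inequality follows from the definition of $F^*$, and it implies $(\Pi F)^*\ge F^*$. Conversely, $x\cdot y-\Pi F(y)\le F^*(x)$ for $x\in B$, by the definition of $\Pi F$.

Let $\Phi F=\Pi(\Pi(F+f)-f)$. The continuous map $F\mapsto\Phi F-\min_Y\Phi F$ sends the cube $[0,2\rho^2]^Y$ to itself. By Brouwer's theorem, it has a fixed point $g$. Put $m=-\min_Y\Phi g$ and $h=\Pi(g+f)$. Then $\min_Yg=0$ and
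\[
g=\Pi(h-f+m)\quad\text{on }Y,
\]
and we extend $g$ to $\R^d$ by this formula. Applying \eqref{eq:Pi} to $g+f$ and to $h-f+m=g+m-w$, we get $0\le w\le m$ and
\[
(g+f-w)^*=(g+f)^*,\qquad g^*=(g+m-w)^*\qquad\text{on }B .
\]
Now $g+f-\lambda w$ lies between $g+f-w$ and $g+f$, and $g+\lambda(m-w)$ lies between $g$ and $g+m-w$. Since the transform reverses order, \eqref{eq:equi} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
If $\sigma=0$, then $\chi$ vanishes on $B$ by \eqref{eq:sup}, and there is nothing to prove. Otherwise, put $\tau=\rho^2\eps/2$, $t=c_0\eps/\sigma$ and $f=t\chi$. By \eqref{eq:sup}, we can choose the dimensional constant $c_0>0$ so that
\begin{equation}\label{eq:t}
\|f\|_{\infty,\bB(0,4\rho)}\le\frac{\rho^2}4,\qquad \frac{2t\sigma}{\rho^2}<\tau\vol\bB(0,\rho/5).
\end{equation}
Let $Y\subset B$ be finite and nonempty, and take $g,h,w,m$ from Lemma~\ref{lem:fixed}. We claim that $m\le\tau$.

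Suppose that $m>\tau$, and put $\lambda=\tau/m$, so that $0\le\lambda w\le\tau\le\rho^2/2$. To confine the perturbation to $B$, we add a finite set $O$ of sites on the sphere of radius $4\rho$, dense enough that $\max_{y\in O}x\cdot y\ge3\rho|x|$ for all $x$. For $s\in[0,1]$, define on $Z=Y\cup O$
\[
F_s=\begin{cases}g+sf&\text{on }Y,\\ \rho^2+sf&\text{on }O,\end{cases}
\qquad
F_s'=\begin{cases}g+sf-\lambda w&\text{on }Y,\\ \rho^2+sf&\text{on }O.\end{cases}
\]
These functions satisfy the hypotheses of Lemma~\ref{lem:unweight}. Both are at least $-3\rho^2/4$. Condition (a) holds at a point of $Y$ where $g=0$, and (b) holds since $\tau\le\rho\eps$. For (c), note that in either transform the maximum over $Y$ is at most $\rho|x|+3\rho^2/4$, while the maximum over $O$ is at least $3\rho|x|-5\rho^2/4$. For $|x|\ge\rho$, both transforms therefore equal their common maximum over $O$.

Consider the Lipschitz function
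\[
I(s)=\int_B\bigl((F_s')^*-F_s^*\bigr)\dd x .
\]
Wherever the maximizing site is unique, $\partial_sF_s^*(x)=-f(\nabla F_s^*(x))$, and similarly for $F_s'$. (This is the usual derivative formula of semi-discrete optimal transport \cite{aha}.) Dominated convergence and Lemma~\ref{lem:unweight} give
\begin{equation}\label{eq:I}
|I'(s)|=t\,\Bigl|\int_B\bigl(\chi(\nabla F_s^*)-\chi(\nabla(F_s')^*)\bigr)\dd x\Bigr|\le\frac{2t\sigma}{\rho^2}.
\end{equation}

We now evaluate $I$ at the endpoints. The second identity in \eqref{eq:equi} gives $I(1)=0$. At $s=0$ the integrand is nonnegative, because $F_0'\le F_0$. For $|x|\le\rho/5$ we have
\[
g^*(x)\ge-\rho|x|\ge4\rho|x|-\rho^2,
\]
so both maxima are attained on $Y$. By the first identity in \eqref{eq:equi}, the integrand equals $\lambda m=\tau$ at these points. Hence $I(0)\ge\tau\vol\bB(0,\rho/5)$. This contradicts \eqref{eq:t} and \eqref{eq:I}, and proves the claim.

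For each finite $Y\subset B$, we have thus found convex $\rho$-Lipschitz functions $g,h$ such that
\begin{equation}\label{eq:fip}
|t\chi(y)-h(y)+g(y)|\le\tau
\end{equation}
for all $y\in Y$. At a point of $Y$ where $g=0$ we have $|h|\le\rho^2$, so both functions are bounded by $3\rho^2$ on $B$. Pairs of convex $\rho$-Lipschitz functions with this bound form a compact subset of $C(B)^2$, and for each $y$ the condition \eqref{eq:fip} is closed. By the finite intersection property, a single pair satisfies \eqref{eq:fip} for all $y\in B$. Using $h/t$ and $g/t$ in the definition of $\kappa_0$, together with \eqref{eq:sup}, we conclude that
\[
\kappa_0(\chi,\eps)\le\eps\|\chi\|_{\infty,B}+\frac{\tau+2\rho\eps}{t}\le C\sigma .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Upper bound}
Replace $\delta^2$ and $\delta'^2$ by $\min(\delta^2,\delta'^2+3\eps)$ and $\min(\delta'^2,\delta^2+3\eps)$. By \eqref{eq:H}, the functions are unchanged on $E$, hence so are their gradients almost everywhere on $E$. Outside $E$, they remain larger than $1$. The two measures are therefore unchanged, and we may assume that $\|\delta^2-\delta'^2\|_\infty\le3\eps$.

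Write $\chi=\sum_z\eta_z\chi$. By \eqref{eq:basic}, only the terms with $B_z\cap E\ne\emptyset$ contribute. For such a term, and for convex Lipschitz functions $g,h$, decompose
\[
\eta_z\chi=\eta_z(\chi-g+h)+\eta_z(g-h),
\]
and put $\theta=\|\chi-g+h\|_{\infty,B_z}$. We apply \eqref{eq:crude} to the first summand, and Lemmas~\ref{lem:linear} and~\ref{lem:cutoff} to the second. This gives
\[
\|\V_\delta(\eta_z\chi)-\V_{\delta'}(\eta_z\chi)\|_\op\le C\theta+C\eps\bigl(\|\chi\|_{\infty,B_z}+\theta+\Lip g+\Lip h\bigr).
\]
Since $\eps\le1$, the infimum of the right side over $g,h$ is at most $C\kappa_z(\chi,\eps)$. Summing over $z$ proves (i).

\paragraph{Lower bound}
We may assume that $\Lambda_0$ is nonempty. Split $\Lambda$ into at most $C$ classes, in each of which distinct points are more than $4$ apart. One of the classes meets $\Lambda_0$ in a nonempty set $\Lambda_1$ with $\sum_{\Lambda_1}\kappa_z\ge c\sum_{\Lambda_0}\kappa_z$. For each $z\in\Lambda_1$, choose a pair $(\delta_z,\delta_z')$, admissible at $z$, whose trace difference is at least $\sigma_z/2$.

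The functions $\delta=\min_{\Lambda_1}\delta_z$ and $\delta'=\min_{\Lambda_1}\delta'_z$ are power distances, and $\|\delta-\delta'\|_\infty\le\eps$. The sets $\{\delta_z\le1\}$ lie in the disjoint balls $\bB(z,2)$. Hence $\V_\delta=\sum_{\Lambda_1}\V_{\delta_z}$, and likewise for $\delta'$. By Proposition~\ref{prop:local},
\[
d\,\|\V_\delta(\chi)-\V_{\delta'}(\chi)\|_\op\ge\tr\bigl(\V_\delta(\chi)-\V_{\delta'}(\chi)\bigr)\ge\frac12\sum_{z\in\Lambda_1}\sigma_z\ge c\sum_{z\in\Lambda_0}\kappa_z(\chi,\eps).
\]
This proves (ii), and \eqref{eq:two} follows from (i) and (ii). \qed

\subsection{Proofs of the corollaries and of Proposition~\ref{prop:sharp}}

\begin{proof}[Proof of Corollary~\ref{cor:dc}]
Only finitely many balls $B_z$ meet the support of $\chi$. Convex functions on $\R^d$ are Lipschitz on balls, so if $\chi$ is d.c., then each $\kappa_z(\chi,\eps)$ is $O(\eps)$, and \eqref{eq:two} applies.

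Conversely, suppose that $M_1(\chi,\eps)=O(\eps)$, and fix $z$. By \eqref{eq:two}, there are convex functions $g_\eps,h_\eps$ with uniformly bounded Lipschitz constants such that $g_\eps-h_\eps\to\chi$ uniformly on $B_z$. Normalize them by $h_\eps(z)=0$. The Arzel\`a--Ascoli theorem gives convex Lipschitz functions $g,h$ with $\chi=g-h$ on $B_z$. By Lemma~\ref{lem:cutoff}, $\eta_z\chi$ is d.c.\ on $\R^d$. So is the finite sum $\chi=\sum_z\eta_z\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
By \eqref{eq:H}, we have $d_K\le2$ on $E$. The sum in Theorem~\ref{thm:main}(i) thus has at most $C\mathcal N(K,1)$ terms. We bound each one by the usual smoothing argument \cite{dl}. Let $r=\sqrt\eps$, let $\varphi_r=r^{-d}\varphi(\cdot/r)$ for a fixed even mollifier $\varphi$ supported in the unit ball, and put $\tilde\chi=\chi*\varphi_r$. Both $\varphi_r$ and $D^2\varphi_r$ are even, and the latter has integral zero. Therefore
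\[
|\chi-\tilde\chi|\le\omega_2(\chi,r),\qquad \|D^2\tilde\chi\|_\op\le A:=C\,\omega_2(\chi,r)/\eps .
\]
Taylor's formula with unit increments gives $|\nabla\tilde\chi|\le\|\chi\|_\infty+A$. The functions $h(y)=A|y-z|^2/2$ and $g=\tilde\chi+h$ are convex, and they yield $\kappa_z(\chi,\eps)\le C(\omega_2(\chi,r)+\eps\|\chi\|_\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
As in the examples of \cite{boundary,hs}, we perturb with height $\eps$ at spacing $\sqrt\eps$. Take $K=[0,1]e_1$, $N=\lceil\eps^{-1/2}\rceil$ and
\[
K'=K\cup\bigl\{\tfrac jN e_1+\eps e_2:\ 0\le j\le N\bigr\},\qquad \chi(y)=N^{-\alpha}\sin^2(\pi Ny_1).
\]
Then $\omega_2(\chi,r)\le CN^{-\alpha}\min(1,N^2r^2)\le Cr^\alpha$ and $\Lip\chi=\pi N^{1-\alpha}$. Outside the set $D=\{d_{K'}<d_K\}$, the integrands of the two measures agree almost everywhere. On $D$, the nearest point of $K'$ is one of the added points, where $\chi$ vanishes. So
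\[
\tr\bigl(\V_{d_K}(\chi)-\V_{d_{K'}}(\chi)\bigr)=\int_{D\cap\{d_K\le1\}}d_K^2\;\chi(\p_{d_K})\dd x .
\]
The set $D$ contains every $x$ with $0\le x_1\le1$ and $x_2\ge1/2$, since there
\[
d_{K'}^2(x)-d_K^2(x)\le\frac1{4N^2}-2\eps x_2+\eps^2\le-\frac\eps4 .
\]
On this region $d_K$ does not depend on $x_1$, and $\chi(\p_{d_K}(x))=N^{-\alpha}\sin^2(\pi Nx_1)$. The integral is therefore at least $cN^{-\alpha}\ge c\eps^{\alpha/2}$.
\end{proof}

\section{VCM with the $k$-distance and the witnessed $k$-distance}\label{sec:dtm}

We now turn to point clouds with outliers. Near a smooth surface, the squares of the robust distances are much closer to $d_S^2$ than the distances themselves are to $d_S$. Condition \eqref{eq:H} lets us exploit this, so the rate improves even for Lipschitz probes.

\subsection{Setting}

Let $S\subset\R^3$ be a smooth compact surface without boundary, and let $P$ be a set of $n$ points. Denote by $\mu_S$ and $\mu_P$ their uniform probability measures, and by $W=W_2(\mu_S,\mu_P)$ the quadratic Wasserstein distance. In this section, constants depend on $S$ and $R$. We have $\mu_S(\bB(y,r))\le Cr^2$ for all balls, and $\mu_S(\bB(y,r))\ge cr^2$ for $y\in S$ and $r\le\diam S$. Also,
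\begin{equation}\label{eq:reach}
|\nu\cdot(y'-y)|\le C|\nu|\,|y'-y|^2\qquad\text{for $y,y'\in S$ and $\nu$ normal to $S$ at $y$.}
\end{equation}

For a subset $Q\subset P$ with $k$ points, let $\delta_Q^2(x)=\frac1k\sum_{q\in Q}|x-q|^2$. The \emph{$k$-distance} $d_{P,k}$ is the minimum of $\delta_Q$ over all such subsets. The \emph{witnessed $k$-distance} $d^{\mathrm w}_{P,k}\ge d_{P,k}$ is the minimum over the subsets formed by a point of $P$ and its $k-1$ nearest neighbors. Both are power distances. With $m=k/n$, the Witnessed Bound Theorem of Guibas, M\'erigot and Morozov \cite{witnessed} states in our setting that
\begin{equation}\label{eq:gmm}
\|d^{\mathrm w}_{P,k}-d_S\|_\infty\le C\bigl(m^{-1/2}W+m^{1/2}\bigr).
\end{equation}

\subsection{Stability}

For Lipschitz probes, the error bound of \cite{clmt} for both distances is of order $W^{1/4}$.

\begin{proposition}\label{prop:dtm}
Assume that $W\le c$, let $k=\lceil nW^{2/3}\rceil$, and let $\delta$ be $d_{P,k}$ or $d^{\mathrm w}_{P,k}$. For every probe $\chi$ and every $0<\alpha\le2$,
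\[
\|\V_{\delta,R}(\chi)-\V_{d_S,R}(\chi)\|_\op\le C\bigl(\|\chi\|_\infty+[\chi]_\alpha\bigr)\,W^{\alpha/3}.
\]
If $\chi=g-h$ with $g,h$ convex and Lipschitz, then
\[
\|\V_{\delta,R}(\chi)-\V_{d_S,R}(\chi)\|_\op\le C\bigl(\|\chi\|_\infty+\Lip g+\Lip h\bigr)\,W^{2/3}.
\]
\end{proposition}

\begin{proof}
The balls of radius $cn^{-1/2}$ centered on $P$ carry at most half of the mass of $\mu_S$. Hence $1/n\le CW^2$, and so $W^{2/3}\le m\le CW^{2/3}<1$. Put $\gamma=m^{-1/2}W\le W^{2/3}$. Since $\int d_S^2\dd\mu_P\le W^2$, every subset $Q\subset P$ with $k$ points satisfies
\begin{equation}\label{eq:avg}
\frac1k\sum_{q\in Q}d_S(q)\le\Bigl(\frac1k\sum_{q\in P}d_S^2(q)\Bigr)^{1/2}\le\gamma .
\end{equation}
Averaging the inequality $d_S(x)\le|x-q|+d_S(q)$ over $Q$ gives $d_S\le\delta_Q+\gamma$. Thus $d_S\le\delta+\gamma$, and $d_S^2-\delta^2\le2\gamma d_S$.

For the opposite inequality, let $y$ be a point of $S$ nearest to $x$. By \eqref{eq:gmm}, one of the subsets $Q$ defining $d^{\mathrm w}_{P,k}$ satisfies $\delta_Q^2(y)\le CW^{2/3}$. For this subset,
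\[
\delta^2(x)\le\delta_Q^2(x)=d_S^2(x)+\frac2k\sum_{q\in Q}(x-y)\cdot(y-q)+\delta_Q^2(y).
\]
A point $y'\in S$ nearest to $q$ satisfies $|y'-y|\le2|q-y|$. Since $x-y$ is normal to $S$ at $y$, \eqref{eq:reach} gives
\[
|(x-y)\cdot(y-q)|\le d_S(x)\bigl(d_S(q)+C|q-y|^2\bigr).
\]
With \eqref{eq:avg}, we obtain $\delta^2-d_S^2\le C(1+d_S)W^{2/3}$.

On the set $\{\min(\delta,d_S)\le R\}$ we have $d_S\le R+1$. Condition \eqref{eq:H} therefore holds with $\eps=CW^{2/3}$, which is at most $R$ when $W$ is small enough. The two bounds follow from Corollary~\ref{cor:holder} and Theorem~\ref{thm:main}(i).
\end{proof}

We do not claim that the exponents in Proposition~\ref{prop:dtm} are optimal.

\end{document}
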